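\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the Lidman--Moore theorem\\ on nugatory crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lidman and Moore proved that a knot has no cosmetic crossing change if its branched double cover is an L-space whose first homology is a sum of cyclic groups of square-free order. We give a short proof, valid in any integer homology sphere. Like the earlier proofs, it uses Gainullin's surgery characterization of the unknot. The other steps are elementary and are proved in full. One divisibility relation replaces the computation with Smith normal forms, and one innermost disk argument replaces both the equivariant Dehn's lemma and the case analysis that follows it.
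\end{abstract}

\section{Introduction}

Consider an oriented knot $K\subset S^3$ and an embedded disk $D$ that meets $K$ transversely in exactly two interior points, of opposite signs. One calls $D$ a \emph{crossing disk} and $C=\partial D$ a \emph{crossing circle}. A \emph{crossing change} gives the two strands through $D$ a full twist; equivalently, it is $\pm1$-surgery on $C$. The change is \emph{nugatory} if $C$ bounds an embedded disk in $S^3-K$. It is \emph{cosmetic} if it is not nugatory and yet returns $K$, up to oriented isotopy.

\begin{conjecture}[Cosmetic crossing conjecture]
A crossing change on a knot in $S^3$ is never cosmetic.
\end{conjecture}

This problem of X.-S.~Lin appears in Kirby's list \cite[Problem 1.58]{Kirby}. It was settled for the unknot by Scharlemann and Thompson \cite{ST}, for two-bridge knots by Torisu \cite{Torisu}, and for fibered knots by Kalfagianni \cite{Kalfagianni}.

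The purpose of this note is to give a short proof of the following theorem. We write $\Sigma(K)$ for the branched double cover of $K$. A rational homology sphere $Y$ is an \emph{L-space} if its Heegaard Floer homology $\widehat{HF}(Y)$ has rank $|H_1(Y)|$.

\begin{theorem}[Lidman--Moore \cite{LM}]\label{main}
Suppose that $\Sigma(K)$ is an L-space and that $H_1(\Sigma(K))$ is a direct sum of cyclic groups of square-free order. Then no crossing change on $K$ is cosmetic.
\end{theorem}

The hypotheses hold, for instance, for alternating and quasi-alternating knots of square-free determinant \cite{OS}.

We keep the outline of \cite{LM}, which has three steps. A crossing change lifts to a Dehn surgery on a knot $\kappa\subset\Sigma(K)$, and one first shows that $\kappa$ is null-homologous. Next, a theorem of Gainullin \cite{Gainullin} implies that $\kappa$ is unknotted. Finally, one deduces that the change is nugatory. In \cite{LM}, the first step is an analysis of the minors and Smith normal forms of two presentation matrices. The third uses the equivariant Dehn's lemma, Smith theory, a division into three cases and an enumeration of slopes.

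Later work has strengthened the first step by bringing in further invariants, and has relied on \cite{Gainullin, LM} for the other two. Ito \cite{Ito} reaches additional knots with the Casson--Walker invariant. Boninger \cite{Bon24} uses the Alexander polynomial, and recovers the case of square-free determinant. Recently Lee \cite{Lee} removed the homological hypothesis altogether, by summing inequalities for Heegaard Floer correction terms over spin$^c$ structures on negative definite cobordisms.

Here we shorten the first and third steps, by working throughout with a lift $J$ of the crossing circle. For the first step, we show in a few lines that the square of the order of $J$ in the homology of the exterior of $\kappa$ divides the exponent of $H_1(\Sigma(K))$ (Theorem~\ref{order}). For the third, we keep the boundary of the spanning disk fixed on $J$. Since $J$ is disjoint from its image under the covering involution, invariant disks never arise, and cutting and pasting yields a disk that projects to an embedded disk bounded by $C$ (Proposition~\ref{disk}). The proof uses no presentation matrices, no correction terms and no form of Dehn's lemma. Apart from textbook topology, the only result it quotes is Gainullin's theorem.

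\begin{remark}
Lidman and Moore also prove their theorem for knots in an arbitrary integer homology sphere. Our argument covers this case without change; see Theorem~\ref{general}.
\end{remark}

Section~\ref{sec:homology} sets up the branched cover and contains the homological step. Section~\ref{sec:proof} completes the proof. Section~\ref{sec:example} shows by example that the homological step is sharp.

\section{A homological obstruction}\label{sec:homology}

We work in the smooth category, rounding corners without comment, and take homology with integer coefficients. Recall that the first homology of the branched double cover of any knot is finite of odd order.

\subsection{Crossing changes and Dehn fillings}

Thicken the crossing disk $D=D\times\{0\}$ to a ball $B=D\times[-1,1]$ meeting $K$ in two vertical arcs. Let $K_j$ be the result of giving these arcs $j$ half twists, in the direction for which $K_2$ is the result of the crossing change. Thus $K_0=K$. Because $K$ is connected and the vertical arcs are oppositely oriented, the part of $K$ outside $B$ joins the two top endpoints to each other and the two bottom endpoints to each other. Hence \emph{every $K_j$ is a knot}.

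Let $p\colon\Sigma(K)\to S^3$ be the branched covering and $\tau$ its covering involution. The preimage $A=p^{-1}(D)$ is an annulus. Its two boundary curves $J$ and $\tau J$ are disjoint, and each projects homeomorphically onto $C$. The preimage $V=p^{-1}(B)=A\times[-1,1]$ is a solid torus with longitude $J$. Let $\kappa$ be the core of $V$, and let $M=\Sigma(K)-\operatorname{int}V$. Write $\mu,\lambda\in H_1(\partial M)$ for the classes of the meridian of $V$ and of $J$, and write $M(\eta)$ for the Dehn filling of $M$ along a slope $\eta$.

\begin{lemma}[Montesinos trick \cite{Montesinos}]\label{trick}
For a suitable orientation of $J$, we have $\Sigma(K_j)=M(\mu+j\lambda)$ as oriented manifolds for all $j$.
\end{lemma}

\begin{proof}
The pair $(S^3,K_j)$ is obtained by cutting out $(B,B\cap K)$ and regluing it by the $j$th power of a half twist of the top disk $D\times\{1\}$. The half twist lifts to a Dehn twist along the core of $A\times\{1\}$, which is parallel to $J$ on $\partial V$. So $\Sigma(K_j)$ is obtained by regluing $V$ by the $j$th power of this Dehn twist, and that power sends $\mu$ to $\mu+j\lambda$.
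\end{proof}

\subsection{The rational longitude}

Put $G=H_1(M)$, and use the symbols $\mu$ and $\lambda$ also for their images in $G$. By Lemma~\ref{trick},
\begin{equation}\label{quotient}
H_1(\Sigma(K_j))=G/\langle\mu+j\lambda\rangle ,
\end{equation}
and these groups are finite because each $K_j$ is a knot. As $M$ is a knot exterior in a rational homology sphere, $G$ has rank one. Let $\varphi\colon G\to\Z$ be a surjection. Its kernel is finite, and $\varphi(\mu)\neq0$ by \eqref{quotient}. Choose the sign of $\varphi$ so that
\[
\ell=\varphi(\mu)>0 .
\]

The next lemma says that $\lambda$ is the rational longitude of $M$. Its ingredients are standard (see \cite[Section 3.1]{Watson}). The same slope is identified by means of the skein relation in \cite[Appendix A]{Bon23}.

\begin{lemma}\label{longitude}
If $|H_1(\Sigma(K_0))|=|H_1(\Sigma(K_2))|$, then $\varphi(\lambda)=0$ and $\lambda$ has order exactly $\ell$ in $G$.
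\end{lemma}

\begin{proof}
Since the group \eqref{quotient} is finite, $\varphi(\mu+j\lambda)=\ell+j\varphi(\lambda)$ is nonzero, and the order of the group is $|\ker\varphi|\cdot|\ell+j\varphi(\lambda)|$. Comparing $j=0$ with $j=2$ gives $\ell+2\varphi(\lambda)=\pm\ell$. The minus sign would make $\ell+j\varphi(\lambda)$ vanish at $j=1$. Hence $\varphi(\lambda)=0$.

By duality, $H_2(M,\partial M)\cong H^1(M)$ is generated by the class $S$ dual to $\varphi$. So the kernel of $H_1(\partial M)\to G$ is generated by $\partial S$. Up to sign, the intersection numbers of $\partial S$ with $\mu$ and $\lambda$ are $\varphi(\mu)=\ell$ and $\varphi(\lambda)=0$. Therefore $\partial S=\pm\ell\lambda$.
\end{proof}

\subsection{The lift of the crossing circle}

The \emph{exponent} of a finite abelian group is the least positive integer that annihilates it.

\begin{theorem}\label{order}
Suppose that $H_1(\Sigma(K_0))$ and $H_1(\Sigma(K_2))$ are isomorphic, with exponent $n$. Then $\ell^2$ divides $n$. In particular, if $n$ is square-free, then $J$ is null-homologous in $M$.
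\end{theorem}

\begin{proof}
Choose $x\in G$ with $\varphi(x)=1$. The element $nx$ vanishes in \eqref{quotient} for both $j=0$ and $j=2$, so there are integers $a$ and $b$ with
\[
nx=a\mu=b(\mu+2\lambda).
\]
Applying $\varphi$ gives $n=a\ell=b\ell$. Thus $a=b$, and so $2a\lambda=0$. By Lemma~\ref{longitude}, $\ell$ divides $2a$. Since $n=a\ell$ is odd, $\ell$ divides $a$, and $\ell^2$ divides $n$. If $n$ is square-free, then $\ell=1$, which means that $\lambda=0$ in $G$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The L-space hypothesis enters only through the following special case of Gainullin's surgery characterization of the unknot. For $Y=S^3$, that characterization was proved by Kronheimer, Mrowka, Ozsv\'ath and Szab\'o \cite{KMOS}.

\begin{theorem}[{\cite[Theorem 8.2]{Gainullin}}]\label{unknot}
Let $\kappa$ be a null-homologous knot in an L-space $Y$, and let $q$ be a nonzero integer. If $1/q$-surgery on $\kappa$ yields $Y$, up to orientation-preserving homeomorphism, then $\kappa$ bounds an embedded disk in $Y$.
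\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $K_2$ is isotopic to $K$. Then $\Sigma(K_2)\cong\Sigma(K)$ as oriented manifolds. The exponent of $H_1(\Sigma(K))$ is a least common multiple of square-free integers, so it is square-free. By Theorem~\ref{order}, the longitude $J$ is null-homologous in $M$. Hence $\kappa$ is null-homologous and $J$ is its Seifert longitude.

Lemma~\ref{trick} now says that $\Sigma(K_2)$ is the result of $\pm1/2$-surgery on $\kappa$. By Theorem~\ref{unknot}, $\kappa$ bounds an embedded disk, so its Seifert longitude $J$ bounds a properly embedded disk $E\subset M$. By Proposition~\ref{disk} below, we may take $E$ to be disjoint from $\tau E$. Then $p$ is injective on $E$, and $E$ misses the fixed set $p^{-1}(K)$ of $\tau$. Therefore $p(E)$ is an embedded disk in $S^3-K$ with boundary $p(J)=C$, and the crossing change is nugatory.
\end{proof}

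The proposition just used is an easy special case of the equivariant Dehn's lemma \cite{MY}. We prove it directly, by the classical cut-and-paste method for involutions (compare \cite{KT, GL}).

\begin{proposition}\label{disk}
If $J$ bounds a properly embedded disk in $M$, then it bounds such a disk $E$ with $E\cap\tau E=\emptyset$.
\end{proposition}

\begin{proof}
Any such disk $E$ can be perturbed, relative to its boundary, to be transverse to $\tau E$. Indeed, near its fixed set $\tau$ is a rotation by $\pi$ about an axis. Make $E$ meet the axis transversely but not perpendicularly. At each of the finitely many intersection points the rotation moves the tangent plane of $E$, so $E$ and $\tau E$ are transverse nearby. Away from the axis $p|_E$ is an immersion, and a further small perturbation makes its double points transverse.

Since $J\cap\tau J=\emptyset$, the intersection $E\cap\tau E$ then consists of finitely many circles. Choose $E$, transverse to $\tau E$, so that their number is least, and suppose that it is not zero. Let $c$ be a circle innermost on $\tau E$, so that $c$ bounds a disk $\Delta\subset\tau E$ with $\Delta\cap E=c$. Let $P\subset E$ be the annulus between $J$ and $c$, with a thin collar of $c$ removed. Cap off $P$ with a nearby parallel copy $\Delta'$ of $\Delta$ that misses $\tau E$ and meets $E$ only in $\partial\Delta'$. This gives an embedded disk $E'=P\cup\Delta'$ with boundary $J$.

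We claim that $\Delta'\cap\tau\Delta'=\emptyset$ if $\Delta'$ is close enough to $\Delta$. These two disks can meet only near $\Delta\cap\tau\Delta$. That set lies in $\Delta\cap E=c$ and is $\tau$-invariant, so it lies in $c\cap\tau c$. As $\tau c$ is also a component of $E\cap\tau E$, there is nothing to check unless $\tau c=c$. In that case $\tau\Delta$ is the subdisk of $E$ bounded by $c$, and $E\cup\tau E$ cuts an invariant tubular neighborhood of $c$ into four quadrants (Figure~\ref{quadrants}). In this neighborhood $\Delta'$ lies in the quadrant between $\Delta$ and $E-\tau\Delta$, so $\tau\Delta'$ lies in the quadrant between $\tau\Delta$ and $\tau E-\Delta$. These quadrants are opposite. Their closures share only $c$, which $\Delta'$ misses. This proves the claim.

Since $\Delta'$ also misses $\tau E$, and hence $\tau\Delta'$ misses $E$, we have $E'\cap\tau E'=P\cap\tau P$. This intersection is transverse and consists of circles of $E\cap\tau E$ other than $c$, contradicting the choice of $E$.
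\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (-1.4,1.4) node[above left]{$E-\tau\Delta$} -- (1.4,-1.4) node[below]{$\tau\Delta$};
\draw (1.4,1.4) node[above right]{$\tau E-\Delta$} -- (-1.4,-1.4) node[below]{$\Delta$};
\draw[ultra thick] (-1.4,1.4) -- (-0.3,0.3) -- (-1.7,-1.1) node[left]{$\Delta'$};
\draw[ultra thick] (1.4,1.4) -- (0.3,0.3) -- (1.7,-1.1) node[right]{$\tau\Delta'$};
\fill (0,0) circle (1.6pt);
\node at (0,-0.35) {$c$};
\end{tikzpicture}
\caption{A cross-section transverse to $c$ when $\tau c=c$. The heavy lines are $E'$ and $\tau E'$.}
\label{quadrants}
\end{figure}

The definitions of the introduction make sense for a knot in any oriented integer homology sphere, and we obtain the general form of the theorem of \cite{LM}.

\begin{theorem}\label{general}
Theorem~\ref{main} holds for knots in any integer homology sphere.
\end{theorem}

\begin{proof}
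The only property of $S^3$ used above is that each knot in it has a unique branched double cover, whose first homology is finite of odd order. Every integer homology sphere has this property.
\end{proof}

\section{An example}\label{sec:example}

The following family (compare \cite{Lee}) shows the limits of the homological step.

\begin{example}[Pretzel knots]
Let $K$ be the pretzel knot $P(3,-3,-1)$, and let $C$ encircle the third column, so that $K_j=P(3,-3,j-1)$. The group $H_1(\Sigma(K_j))$ is presented by the Goeritz matrix
\[
\begin{pmatrix}0&3\\3&j-4\end{pmatrix}.
\]
It is $\Z/3\oplus\Z/3$ when $j\equiv1\pmod 3$, and $\Z/9$ otherwise. Since the group depends on $j$, equation \eqref{quotient} shows that $\lambda\neq0$ in $G$. Theorem~\ref{order} applies with $n=9$ and gives $\ell=3$, so equality $\ell^2=n$ can occur. Moreover, the crossing change from $K_4$ to $K_2$ preserves the determinant and starts from a group of square-free exponent, although $\lambda\neq0$. Thus the proof of Theorem~\ref{order} needs the exponents of both groups.
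\end{example}

\end{document}
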